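\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Fl}{\overline{\F}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\conn}{\mathrm{conn}}
\DeclareMathOperator{\Gal}{Gal}
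\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Specialization of type A monodromy]{Specialization of type A monodromy at all primes at once and uniform residual irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a number field and $\{\rho_\lambda\}_\lambda$ a connected semisimple compatible system of $\pi_1(X)$, subject to local conditions which hold for the cohomology of every smooth projective family. Hui proved that the type A irreducible subrepresentations of $\rho_\lambda$ are residually irreducible for almost all $\lambda$. We prove that one finite exceptional set serves for the specializations at a Zariski dense set of closed points of bounded degree, and at a density one set of integral points if $X$ is open in an affine space. In fact, at these points every type A subrepresentation keeps its whole monodromy group for every $\lambda$, and the adelic monodromy has bounded index. Given a zero-free half-plane for Dedekind zeta functions, we also bound the exceptional primes of a single system by a power of the logarithm of its conductor.
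\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}
This article is about the exceptional primes in big monodromy theorems for compatible systems. We control them uniformly as the system moves in an algebraic family, and we bound them for an individual system.

For a continuous representation $\sigma$ of a profinite group on a $\Ql$-vector space $W$, write $\bG_W$ for the Zariski closure of its image. A semisimple $\sigma$ is \emph{of type A} if every simple ideal of $\Lie\bG_W$ is some $\fsl_s$. It is \emph{residually irreducible} if the reduction of a stable lattice is irreducible over $\Fl$. The model for our main result is Duke's complement to Serre's open image theorem \cite{Se72}.

\begin{thm}\cite{Du97}
For a density one set of elliptic curves over $\Q$, ordered by naive height, the mod $\ell$ Galois image is $\GL_2(\F_\ell)$ for every prime $\ell$.
\end{thm}

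Let $K$ and $E$ be number fields, $X$ a smooth geometrically connected variety over $K$, and
\begin{equation}\label{sys}
\{\rho_\lambda:\pi_1(X)\to\GL_n(E_\lambda)\}_\lambda
\end{equation}
a family of semisimple representations indexed by the finite places of $E$. Throughout, $\ell$ is the prime below $\lambda$ and $\bG_\lambda$ is the Zariski closure of the image of $\rho_\lambda$. A closed point $x\in X$ gives a map $sp_x:\Gal_{K(x)}\to\pi_1(X)$, and we write $\sigma_x:=\sigma\circ sp_x$ for any representation $\sigma$ of $\pi_1(X)$.

\begin{thm}\cite[Theorem 1.2]{Hu23}\label{Hui}
Suppose each $\{\rho_{\lambda,x}\}_\lambda$ is a compatible system in the sense of Serre whose reductions have, for almost all $\lambda$, \emph{(a)} bounded tame inertia weights after a fixed cyclotomic twist and \emph{(b)} unipotent inertia away from $\ell$ over a fixed finite extension of $K(x)$. Then, for almost all $\lambda$, the type A irreducible subrepresentations of $\rho_\lambda\otimes\Ql$ are residually irreducible.
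\end{thm}

Applied at a closed point $x$, this gives a finite set of exceptional places, but no information on its size or on how it varies with $x$. To study the variation we need hypotheses that are uniform in $x$. We call \eqref{sys} \emph{uniform} if there are a smooth model $\cX$ of $X$ over some $\cO_K[1/N]$ and a constant $w$ with the following properties.
\begin{enumerate}[(U1)]
\item Each $\rho_\lambda$ factors through $\pi_1(\cX[1/\ell])$. If $z\in\cX$ is a closed point with $q_z$ elements in its residue field, the characteristic polynomial of $\rho_\lambda(\Frob_z)$ for $\ell\nmid q_z$ lies in $E[T]$ and does not depend on $\lambda$. Its roots have absolute logarithmic height at most $w\log q_z$.
\item For each $D$ there are positive integers $m,k$ such that, for almost all $\lambda$, the following holds at every closed point $x\in X$ of degree at most $D$. The representation $\rho_{\lambda,x}$ is $(m,k)$-bounded, and it has amplitude $\le k$ at each $v\mid\ell$ at which $x$ is an integral point of $\cX$.
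\end{enumerate}
The terms in (U2) are defined in \S\ref{tame}. Bounded amplitude is condition (a), and $(m,k)$-boundedness says that (a) and (b) hold for $m$th powers of inertia elements. The cohomology of any smooth projective family over $X$ gives a uniform system (Proposition \ref{geom}).

\begin{thm}\label{main}
Let \eqref{sys} be uniform and suppose $\rho_\lambda(\pi_1(X_{\overline K}))\subset\bG_\lambda^\circ$ for all $\lambda$. There are a constant $C$, a finite set $\Sigma$ of places of $E$, and a Zariski dense set $\mathscr X$ of closed points of bounded degree such that the following assertions hold for all $x\in\mathscr X$.
\begin{enumerate}[(i)]
\item For every $\lambda$ and every type A subrepresentation $\sigma$ of $\rho_\lambda\otimes\Ql$,
$$\sigma_x(\Gal_{K(x)})=\sigma(\pi_1(X)).$$
\item If moreover $\sigma$ is irreducible and $\lambda\notin\Sigma$, then $\sigma_x$ is residually irreducible.
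\item For any choice of type A subrepresentations $\sigma_\lambda$, one for each $\lambda$, the image of $\prod_\lambda\sigma_{\lambda,x}$ has index at most $C$ in the image of $\prod_\lambda\sigma_\lambda$.
\end{enumerate}
If $X$ is open in $\A^r_K$, then $\mathscr X$ can be taken to be a density one subset of $\cO_K^r$.
\end{thm}

Density is measured in cubes with respect to a $\Z$-basis of $\cO_K$. By (i), one can take for $\Sigma$ the exceptional set of $\pi_1(X)$ itself, which is the smallest possible choice. If the hypothesis on $\pi_1(X_{\overline K})$ fails, it holds on a finite \'etale cover of $X$, so (iii) is still true on a Zariski dense set of bounded degree. Together with Proposition \ref{geom}, the theorem gives the following.

\begin{cor}
Let $X$ be open in $\A^r_K$ and $f:Y\to X$ smooth and projective. Let $\{\rho_\lambda\}_\lambda$ be a subsystem, satisfying \emph{(U1)}, of the semisimplification of $\{R^if_*E_\lambda\}_\lambda$. Suppose every $\bG_\lambda$ is connected and of type A. Then, for a density one set of $x\in\cO_K^r$, we have $\rho_{\lambda,x}(\Gal_K)=\rho_\lambda(\pi_1(X))$ for all $\lambda$, and the adelic image of $\Gal_K$ has bounded index in that of $\pi_1(X)$.
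\end{cor}

No restriction is placed on the Hodge numbers. Examples with $\bG_\lambda=\GL_n$ arise from cyclic covers of projective space branched along a variable hypersurface; see \cite{CT99}.

Our second theorem treats $X=\Spec K$ and makes the finiteness in Theorem \ref{Hui} quantitative. It uses the following statement.
\begin{enumerate}
\item[(Z)] There is $\theta<1$ such that no Dedekind zeta function vanishes on $\mathrm{Re}(s)>\theta$.
\end{enumerate}
This is asserted in \cite[Theorem 17.1]{Li26}, which extends \cite{OA26}. As these preprints are very recent, we keep (Z) as a visible hypothesis. Theorem \ref{main} does not use it. Let $K^{\conn}$ be the smallest extension of $K$ over which the $\bG_\lambda$ become connected.

\begin{thm}\label{polylog}
Assume \emph{(Z)}. Let $X=\Spec K$, suppose \emph{(U1)} holds with $\cX=\Spec\cO_K[1/N]$, and let $m,k\ge1$. There are constants $A,C$ depending only on $n$, $[E:\Q]$, $w$, $m$, $k$, and $K^{\conn}$ with the following property. If
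$$\ell>C(\log 3N)^A$$
and $\rho_\lambda$ is $(m,k)$-bounded for all $\lambda\mid\ell$, then for these $\lambda$ every type A irreducible subrepresentation of $\rho_\lambda\otimes\Ql$ is residually irreducible.
\end{thm}

For groups of arbitrary type, residual irreducibility is known for a density one set of primes \cite{La95,PSW18,BH26}. Maximality of type A images for almost all primes is proved in \cite{HL16} for a fixed variety. Serre's specialization theorem \cite{Se81} gives Theorem \ref{main}(i) for finitely many $\lambda$ at a time. The results known to us that treat all primes at once concern motives of abelian type; see \cite{Du97,Jo10,Ca15,LSTX19,Zy23}. They rest on the isogeny theorems of Faltings and Masser--W\"ustholz, which are not available for general motives. Effective bounds for exceptional primes are given for abelian varieties in \cite{LV14,Zy19} and for certain two-dimensional systems in \cite[\S3.4]{Al21}.

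We do not remove the type A hypothesis, although one expects all three of Theorems \ref{Hui}, \ref{main} and \ref{polylog} to hold without it. A residual image inside $\mathrm{SL}_2\times\mathrm{SL}_2\subset\mathrm{Sp}_4$ produces neither a character nor a field of small degree, so our method cannot detect it. Nor do we obtain Theorem \ref{main}(ii) at every $K$-point with Zariski dense monodromy; that statement would contain a form of the Frey--Mazur conjecture.

Here is the argument when $X\subset\A^1_\Q$, $E=\Q$, $\bG_\ell=\GL_n$, and $t$ runs over the integers with $|t|\le B$. Following \cite{Du97,Zy23}, we treat bounded $\ell$ by Hilbert irreducibility and $\ell\le B^c$ by the large sieve. The new point is the range $\ell>B^c$. If $\bar\rho_{\ell,t}$ is reducible, a monomial in the Frobenius eigenvalues is congruent to the value of a Hecke character taken from a fixed finite list. One sufficiently generic Frobenius element of bounded norm rules this out, whatever the conductor of $\rho_{\ell,t}$ may be. If $\bar\rho_{\ell,t}$ is imprimitive, there is a nontrivial field of bounded degree, ramified only at bad primes of $t$, in which nearly all small primes split. Such fields are rare by \cite{LS24}, and each of them can occur for few $t$. In the remaining case group theory forces the image to be large.

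Section \ref{s2} collects the local, geometric and analytic inputs. Section \ref{s3} gives a criterion for big monodromy at a single prime and proves Theorem \ref{polylog}. Section \ref{s4} proves Theorem \ref{main}.

\section{Preliminaries}\label{s2}
\subsection{Notation and terminologies}\label{notation}
\begin{itemize}
\item We fix embeddings $\overline\Q\subset\Ql$. The valuation ring of $\Ql$ is $\cO$, and $\equiv$ denotes congruence modulo its maximal ideal.
\item For a reductive group $\bG/\Q_\ell$, not necessarily connected, $\fg$ is the derived algebra of $\Lie\bG\otimes\Ql$. Its simple ideals are called \emph{factors}. For $\Gamma\subset\bG(\Q_\ell)$ we put $\Gamma^\circ:=\Gamma\cap\bG^\circ$.
\item Commutator subgroups of profinite groups are taken closed.
\item $D_L$ is the absolute value of the discriminant of $L$. If $[L:\Q]\le e$ and $q$ is the product of the ramified primes, then $D_L\ll_e q^e$.
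\item Under (U1), the subgroup $\pi^\circ:=\rho_\lambda^{-1}(\bG_\lambda^\circ)$ of $\pi_1(X)$ does not depend on $\lambda$ (\cite{Se81}, \cite[\S3.4]{Hu23}). If $E=\Q$, taking $\ell=2,3$ shows that its index is at most $|\GL_n(\F_2)|\,|\GL_n(\F_3)|$.
\end{itemize}

\subsection{Tame inertia weights and Hecke characters}\label{tame}
Let $v\mid\ell$ be a place of a number field $F$. Let $I_v$ be its inertia group and $\theta_f:I_v\to\F_{\ell^f}^*$ the fundamental character of level $f$ \cite[\S1.7]{Se72}. A character $\chi:I_v\to\Fl^*$ has \emph{amplitude $\le k$} if, for some $f$,
$$\chi=\theta_f^{\,a_0+a_1\ell+\dots+a_{f-1}\ell^{f-1}}\qquad\text{with all }|a_j|\le k.$$
The same then holds for every multiple of $f$, so amplitude is subadditive in products. If $k<\ell-1$, the displayed character is trivial only when all $a_j$ vanish. This gives the first two of the following facts.
\begin{enumerate}[(T1)]
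\item If $\chi$ has amplitude $\le k$ and order $e$, with $ek<\ell-1$, then $\chi=1$.
\item If $\chi$ has amplitude $\le k$, extends to $\Gal_{F_v}$, and $2k<\ell-1$, then $f$ can be taken to be the residue degree of $v$.
\item Let $I'\subset I_v$ be the inertia group of an extension with ramification index $e<\ell$. If $\chi$ has amplitude $\le k$, then $\chi|_{I'}$ has amplitude $\le ek$. If $\chi|_{I'}$ has amplitude $\le k$, so does $\chi^e$.
\end{enumerate}
The third holds because the fundamental characters of $I'$ satisfy $\theta_f'(g^e)=\theta_f(g)$.

An $\ell$-adic representation $\rho$ of $\Gal_F$ has \emph{amplitude $\le k$ at $v$} if every character $\chi$ of $I_v$ occurring in its reduction $\bar\rho$ does. It is \emph{$(m,k)$-bounded} if $\chi^m$ has amplitude $\le k$ for all such $\chi$ and all $v\mid\ell$, and $\bar\rho(g)^m$ is unipotent for all finite $v\nmid\ell$ and $g\in I_v$.

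Let $\cH(F,k)$ be the set of homomorphisms $\psi$ from the fractional ideals of $F$ to $\overline\Q^*$ for which there are integers $a_\tau$ with $|a_\tau|\le k$ and
$$\psi((\xi))=\xi^a:=\prod_{\tau:F\to\overline\Q}\tau(\xi)^{a_\tau}\qquad\text{for all totally positive }\xi.$$
This is a finite set of algebraic Hecke characters. Each has an $\ell$-adic avatar $\psi_\ell$ with $\psi_\ell(\Frob_v)=\psi(v)$. Restricting scalars from their fields of values and summing, we get an abelian system $\Psi(F,k)$ with rational coefficients. It satisfies (U1) and contains every $\psi_\ell$ over $\Ql$. The next lemma goes back to \cite[\S3]{Se72}.

\begin{lemma}\label{hecke}
Let $\ell$ be large in terms of $F$ and $k$. Let $\chi:\Gal_F\to\Fl^*$ be unramified at the finite $v\nmid\ell$ and of amplitude $\le k$ at all $v\mid\ell$. Then $\chi=\bar\psi_\ell$ for some $\psi\in\cH(F,k)$.
\end{lemma}

\begin{proof}
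By (T2) and class field theory, there are $a_\tau$ with $|a_\tau|\le k$ such that $\chi((\xi))$ is the reduction of $\xi^a$ for all totally positive $\xi$ prime to $\ell$. Apply this to generators $u$ of the totally positive units. There are finitely many numbers $u^a-1$, so for large $\ell$ the congruences $u^a\equiv1$ are equalities. Hence $\xi\mapsto\xi^a$ extends to some $\psi\in\cH(F,k)$. Now $\chi\bar\psi_\ell^{-1}$ is a character of the narrow class group, and we multiply $\psi$ by its Teichm\"uller lift.
\end{proof}

\subsection{Uniform systems}\label{uniform}
Uniformity is preserved by direct sums, by restriction of scalars $\Res_{E/\Q}$, by pullback, and by induction along a finite \'etale cover, including a change of base field. For (U1) one spreads out the morphism. For (U2) one uses (T3) and Mackey's formula, noting that an \'etale cover of the model is unramified above an integral point.

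\begin{prop}\label{geom}
If $f:Y\to X$ is smooth and projective, the semisimplifications of the $R^if_*\Q_\ell$ form a uniform system.
\end{prop}

\begin{proof}
Spread $f$ out to a smooth projective family over $\cX$. Then (U1) follows from \cite{De80}. For (U2), we isolate the middle cohomology with two hyperplane sections, in the spirit of Beilinson's basic lemma.

Let $Z=Y_x$, which we may assume has pure dimension $d$. Let $Z_1\supset Z_2$ be smooth linear sections of codimension $1$ and $2$, possibly empty. Their Betti numbers are bounded independently of $x$. Fix a finite place $v$ of $K(x)$. In the Grothendieck group of representations of $I_v$, write $H^j(Z)$ for the class of the $\ell$-adic cohomology if $v\nmid\ell$, and for the class of its $D_{\mathrm{pst}}$ if $v\mid\ell$. Tate twists do not change these classes. By the weak and hard Lefschetz theorems, the classes
$$P^j=H^j(Z)-H^{j-2}(Z)\quad(j\le d),\qquad R_j=H^{d-j}(Z_j)-H^{d-j}(Z)\quad(j=1,2)$$
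are effective, and $[Z]:=\sum(-1)^jH^j(Z)$ equals $\sum_{j\le d}(-1)^j(d-j+1)P^j$. Using the same formula for $Z_1$ and $Z_2$, we get
$$(-1)^d\big([Z]-2[Z_1]+[Z_2]\big)=P^d+2R_1+R_2 .$$
Every $g\in I_v$ has integer trace on $[Z']$ for any smooth proper $Z'$, in both cases $v\nmid\ell$ and $v\mid\ell$ \cite{Oc99}. So $g$ has rational characteristic polynomial on the right-hand side, which is a true representation of bounded dimension. Its eigenvalues are roots of unity, and therefore have bounded order. Applying this to the linear sections of $Z$ covers all $P^j$. Thus there is $m$, independent of $x,v,\ell$, such that $g^m$ is unipotent on $H^i(Z)$. This settles the places $v\nmid\ell$.

If $v\mid\ell$ and $\ell>m$, it follows that the cohomology becomes semistable after adjoining an $m$th root of a uniformizer. If $x$ is integral at $v$, it is already crystalline. Over a field of absolute ramification index $e$, a semistable representation with Hodge--Tate weights in $[0,i]$ or in $[-i,0]$ has amplitude $\le ei$ when $ei<\ell-1$ \cite{CS09}. We conclude by (T3).
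\end{proof}

\subsection{Generic elements}\label{generic}
The following is a variant of the $\Gamma$-regularity of \cite[\S4]{LP92}. Fix an integer $M\ge2$. For $g\in\GL_n$ with eigenvalues $\alpha_1,\dots,\alpha_n$, put
$$\Phi_g(T):=\prod_{a\in\Z^n,\ |a_i|\le M}(T+1-\alpha^a),\qquad \alpha^a:=\prod_i\alpha_i^{a_i}.$$
The coefficients of $\Phi_g$ are regular functions on $\GL_{n,\Z}$. Let $\delta(g)T^{\nu(g)}$ be its lowest nonzero term, so that $\nu(g)$ counts the relations $\alpha^a=1$. Let $\bG\subset\GL_{n,\Q_\ell}$ be reductive and let $g$ lie in a compact subgroup of $\bG(\Q_\ell)$. We call $g$ \emph{generic} if it minimizes $\nu$ on its connected component of $\bG_{\Ql}$. We call it \emph{$\ell$-generic} if in addition $\delta(g)\in\Z_\ell^*$.

\begin{lemma}\label{relations}
Let $g$ be $\ell$-generic with semisimple part $g_{\mathrm s}$, and let $\bT\subset\bG_{\Ql}$ be a torus commuting with $g_{\mathrm s}$. Let $(\alpha_i,\mu_i)$ be the simultaneous eigenvalues of $(g_{\mathrm s},\bT)$ on $\Ql^n$. If $|a_i|\le M$ for all $i$ and $\alpha^a\equiv1$, then $\sum a_i\mu_i=0$.
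\end{lemma}

\begin{proof}
Since $\delta(g)$ is a unit, $\alpha^a=1$. For general $t\in\bT$, the relations satisfied by $g_{\mathrm s}t$ are those relations $a'$ of $g$ for which $\sum a_i'\mu_i=0$. As $g_{\mathrm s}t$ lies in the component of $g$, no relation can be lost.
\end{proof}

Since $\fg\subset\End(\Ql^n)$, a simultaneous eigenvalue on $\fg$ has the form $(\alpha_i/\alpha_j,\mu_i-\mu_j)$. So the lemma applies to sums of at most $M$ roots.

\begin{lemma}\label{frob}
Suppose $E=\Q$ and \emph{(U1)} holds.
\begin{enumerate}[(i)]
\item The non-generic elements of $\rho_\ell(\pi_1(X))\subset\bG_\ell(\Q_\ell)$ form a closed conjugation-invariant set of Haar measure zero.
\item Whether $\rho_\ell(\Frob_z)$ is generic does not depend on $\ell\nmid q_z$. If it is, we call $z$ \emph{generic}.
\item There is $A_0=A_0(n,M,w)\ge1$ such that $\rho_\ell(\Frob_z)$ is $\ell$-generic whenever $z$ is generic and $\ell>q_z^{A_0}$.
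\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each component the non-generic elements are the zeros of a nonzero regular function. A nonempty open subset of the image that lies in this component is Zariski dense in it. So the function is analytic and vanishes on no nonempty open subset of the image.

(ii) The components correspond to the cosets of $\pi^\circ$. Given $\ell$ and $\ell'$, Chebotarev's theorem shows that the minimum of $\nu$ on a component is its minimum over the Frobenius elements in the coset with $q_z$ prime to $\ell\ell'$. This number is the same for $\ell$ and $\ell'$.

(iii) The nonzero rational number $\delta(\rho_\ell(\Frob_z))$ has logarithmic height at most $(2M+1)^n(\log2+nMw\log q_z)$.
\end{proof}

\subsection{Some analytic results}\label{analytic}
We use the following four results.
\begin{enumerate}[({A}1)]
\item \cite[\S\S10.6, 13.1]{Se97} Let $U\subset\A^r_\Q$ be open, and let $\pi_1(U)$ map continuously onto a closed subgroup of a finite product of compact $\ell$-adic Lie groups. Then the specialization at $t$ is also onto, for a density one set of $t\in\Z^r$.
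\item (Large sieve \cite[\S12.1]{Se97}) A subset of $\Z^r\cap[-B,B]^r$ that misses a proportion $\omega_p$ of $\F_p^r$ for each $p\le\sqrt B$ has $\ll_r B^r/\sum_p\omega_p$ elements.
\item \cite[Theorem 3.1]{TZ17} Given $e$, there is $A$ such that, for $L/\Q$ Galois of degree at most $e$ and $y\ge(2D_L)^A$, there are $\gg_e D_L^{-A}y/\log y$ primes $p\le y$ that split completely in $L$.
\item \cite[\S1]{LS24} Given $e$ and $\eta>0$, there are $A,c>0$ and a set $\mathcal B$ of Galois extensions of $\Q$ of degree at most $e$ with two properties. First, $\#\{L\in\mathcal B:D_L\le Y\}\ll Y^\eta$. Second, if $L\notin\mathcal B$ is Galois with $1<[L:\Q]\le e$ and $\chi$ is a faithful irreducible character of $\Gal(L/\Q)$, then
$$\sum_{p\le y}\chi(\Frob_p)\ll\frac{y}{\log y}\exp(-c\sqrt{\log y})\qquad\text{for }y\ge(\log D_L)^A.$$
\end{enumerate}

We also need a standard uniform Chebotarev theorem over finite fields. Let $\cU\subset\A^r_{\Z[1/N]}$ be open with generic fiber $U$. Suppose it is the complement of a relative normal crossings divisor in a smooth proper $\Z[1/N]$-scheme.

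\begin{lemma}\label{cheb}
Let $Q$ be a finite quotient of $\pi_1(\cU[1/\ell])$, let $Q^{\geo}$ be the image of $\pi_1(U_{\overline\Q})$, and let $C\subset Q$ be stable under conjugation. For $p\nmid N\ell|Q|$, let $\varphi_p\in Q/Q^{\geo}$ be a Frobenius element at $p$, viewed as a coset. Then
$$\#\{z\in\cU(\F_p):\Frob_z\in C\}=\frac{|C\cap\varphi_p|}{|Q^{\geo}|}\,p^r+O_{\cU}\big(|Q|\,p^{r-1/2}\big).$$
\end{lemma}

\begin{proof}
The cover is tame along the boundary. So its geometric fibers in characteristics $0$ and $p$ have the same components and Betti numbers \cite[XIII]{SGA1}. As $U(\mathbb C)$ is homotopy equivalent to a finite complex, a component has total Betti number $O(|Q^{\geo}|)$. By \cite{De80}, the twist of this component attached to $c\in\varphi_p$ has $p^r+O(|Q^{\geo}|p^{r-1/2})$ points over $\F_p$. Sum over $c\in C\cap\varphi_p$ and divide by $|Q^{\geo}|$.
\end{proof}

\section{Big monodromy of type A factors}\label{s3}
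Fix positive integers $b,m,k$. By Jordan's theorem there is $J=J(b)$ such that every finite subgroup of $\GL_b(\Fl)$ of order prime to $\ell$ has a normal abelian subgroup of index dividing $J$. From now on, genericity refers to
$$M:=\max\{mb+1,\,2J\}.$$
In \S\S\ref{crit}--\ref{conseq}, $\bG\subset\GL_{n,\Q_\ell}$ is reductive with $\dim\fg\le b$, and $\ell$ is large in terms of $n,b,m,k$ and a number field $F$ only. Subgroups of $\bG(\Q_\ell)$ are not assumed to be Zariski dense.

\subsection{A criterion for residual irreducibility of a factor}\label{crit}
The first lemma adapts Gabber's torus trick \cite[Theorem 1.0]{Ka90}.

\begin{lemma}\label{torus}
Let $\ell>s\ge2$ and let $H\subset\PGL_s(\Fl)$ be irreducible and primitive on $\Fl^s$. Suppose a normal subgroup $H'$ contains an element $g$ whose eigenvalue ratios $\beta_i/\beta_j$, $i\ne j$, are pairwise distinct. Then $H'$ is irreducible on $\fsl_s(\Fl)$.
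\end{lemma}

\begin{proof}
No ratio is $1$, so we may take $g$ diagonal. Let $\mathfrak d$ be the algebra of diagonal matrices and $\fh$ the span of its $H$-conjugates. A $g$-stable space of matrices is spanned by a subspace of $\mathfrak d$ and some matrix units $E_{ij}$, so it is stable under $\mathrm{ad}\,\mathfrak d$. All $H$-conjugates of $g$ lie in $H'$. Hence every $H'$-stable space is stable under $\mathrm{ad}\,\fh$.

In particular $\fh$ is a Lie algebra, spanned by $\mathfrak d$ and some $E_{ij}$. It is an associative algebra, because $E_{ij}E_{jl}=[E_{ij},E_{jl}]$ for $i\ne l$. Its radical maps $\Fl^s$ onto a proper $H$-stable subspace, so the radical is zero. As $\fh\supset\mathfrak d$, we get $\fh=\prod\End(U_i)$ for a decomposition $\Fl^s=\bigoplus U_i$ permuted by $H$. By primitivity $\fh=\mathfrak{gl}_s$. So the $H'$-stable subspaces of the simple Lie algebra $\fsl_s(\Fl)$ are ideals.
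\end{proof}

\begin{prop}\label{criterion}
Let $\rho:\Gal_F\to\bG(\Q_\ell)$ be continuous with image $\Gamma$. Suppose that
\begin{enumerate}[(a)]
\item the representation of $\Gal_F$ on $\fg$ is $(m,k)$-bounded;
\item for each $\psi\in\cH(F,bk)$, there is a $\bG^\circ$-stable line in $\Ql^n$ on which $\Gal_F$ acts by $\psi_\ell$;
\item $\Gamma^\circ$ contains an $\ell$-generic element $g$.
\end{enumerate}
Let $\fs$ be a type A factor whose stabilizer in $\Gal_F$ acts on it by inner automorphisms. Suppose $\fs$ is not residually irreducible for $\Gamma^\circ$. Then there are a Galois extension $L/F$ of degree at most $b!$ and $\gamma\in\Gal_F$ such that $\rho(\gamma\Gal_L)$ contains no $\ell$-generic element. Moreover, $L/F$ is unramified wherever $\rho$ is, and at each $v\mid\ell$ at which $\fg$ has amplitude $\le k$.
\end{prop}

\begin{proof}
By compactness we can identify $\fs$ with $\fsl_s(\Ql)$ so that its stabilizer acts through $\PGL_s(\cO)$. Let $H$ be its image in $\PGL_s(\Fl)$. Let $\fs=\fs_1,\dots,\fs_e$ be the $\Gal_F$-translates of $\fs$, and let $\Lambda_j\subset\fs_j$ be the translates of $\fsl_s(\cO)$. Then $\Gal_F$ acts on the reduction $\overline\Lambda=\bigoplus\overline\Lambda_j$.

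\emph{The group $H$ is irreducible.} Suppose it preserves $0\neq U\subsetneq\Fl^s$. The translates of $\Hom(\Fl^s/U,U)\subset\overline\Lambda_1$, one in each $\overline\Lambda_j$, span a subrepresentation of $\overline\Lambda$. Let $\chi$ be its determinant. By (a), $\chi^m$ is unramified outside $\ell$ and has amplitude $\le bk$ above $\ell$. So $\chi^m=\bar\psi_\ell$ with $\psi\in\cH(F,bk)$, by Lemma \ref{hecke}.

Let $\bT$ be a maximal torus containing $g_{\mathrm s}$, and write the roots of $\fs_j$ as $\epsilon^{(j)}_i-\epsilon^{(j)}_{i'}$. There are nonempty proper subsets $S_j\subset\{1,\dots,s\}$ such that $\chi(g)$ is the reduction of $\mu(g_{\mathrm s})$, where
$$\mu=\sum_{j=1}^e\ \sum_{i\in S_j,\ i'\notin S_j}\big(\epsilon^{(j)}_i-\epsilon^{(j)}_{i'}\big).$$
The factors $\fs_j$ are distinct, so $\mu$ is nonzero on $\Lie\bT\cap\fg$. By (b), $\psi_\ell(g)=\omega(g_{\mathrm s})$ for a weight $\omega$ of $\Ql^n$ that vanishes on $\Lie\bT\cap\fg$. Thus $m\mu-\omega\ne0$, yet its value at $g_{\mathrm s}$ is $\equiv1$. This contradicts Lemma \ref{relations}, since $M\ge mb+1$.

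\emph{Construction of $L$.} By Lemma \ref{relations}, distinct roots take incongruent values at $g_{\mathrm s}$. Apply Lemma \ref{torus} with $H'$ the image of $\Gamma^\circ$. It shows that $H$ is imprimitive, so $H$ permutes transitively the blocks of a decomposition $\Fl^s=U_1\oplus\dots\oplus U_c$ with $c\ge2$. Let $p_i$ be the projectors. The $\Gal_F$-translates of the $p_i-c^{-1}\in\overline\Lambda_1$ form a set of at most $b$ nonzero vectors. Let $L$ be cut out by the action on this set. Then $\Gal(L/F)$ has order dividing $b!$ and acts faithfully on a subrepresentation of $\overline\Lambda$. The assertions on ramification follow, using (T1) above $\ell$.

Let $\gamma$ stabilize $\fs$ and move a block. Every $h\in\rho(\gamma\Gal_L)$ does the same, so it has a cycle of some length $c'$ on the blocks, with $1<c'\le b$. Two eigenvalues of its image in $\PGL_s$ then satisfy $(\beta_i/\beta_j)^{c'}\equiv1$ with $i\ne j$. Since $h$ acts on $\fs$ by an inner automorphism, $h_{\mathrm s}$ commutes with a maximal torus of the subgroup with Lie algebra $\fs$. The ratio $\beta_i/\beta_j$ is its eigenvalue on a root space of that torus. By Lemma \ref{relations}, $h$ is not $\ell$-generic.
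\end{proof}

\subsection{Consequences for the monodromy group}\label{conseq}
Let $\cI$ be a set of type A factors that is stable under $\bG$ and $\Gal(\Ql/\Q_\ell)$. Let $\bN\subset\bG$ be the connected normal subgroup whose Lie algebra is the sum of the other factors. We call a compact subgroup $\Gamma\subset\bG(\Q_\ell)$ \emph{$\cI$-big} if $\Gamma^\circ$ contains an $\ell$-generic element and is residually irreducible on every $\fs\in\cI$.

\begin{prop}\label{big}
Let $\Gamma\subset\Pi$ be compact subgroups of $\bG(\Q_\ell)$ with $\Gamma$ $\cI$-big.
\begin{enumerate}[(i)]
\item There is a $\Pi$-stable $\Z_\ell$-form $\fL$ of $\bigoplus_{\fs\in\cI}\fs$ such that $\cG:=\Aut(\fL)^\circ$ is an adjoint semisimple group scheme over $\Z_\ell$. The image of $\Gamma^\circ$ in $\cG(\F_\ell)$ contains the image $\cG(\F_\ell)^+$ of $\cG^{\mathrm{sc}}(\F_\ell)$.
\item The groups $[\Gamma^\circ,\Gamma^\circ]$, $[\Pi^\circ,\Pi^\circ]$, and $\cG^{\mathrm{sc}}(\Z_\ell)$ have the same image in $\bG/\bN$.
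\item Let $\Pi^\circ\subset\Pi'\subset\Pi$ with $[\Pi':\Pi^\circ]<\ell$. Let $W\subset\Ql^n$ be an irreducible $\Pi'$-subrepresentation which is $\bG^\circ$-stable and fixed pointwise by $\bN$. Then $W$ is residually irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in\Gamma^\circ$ be $\ell$-generic. By Lemma \ref{relations} no root is trivial at $g_{\mathrm s}$, so $g$ is semisimple. Also, distinct roots take incongruent values at $g$, and so do distinct weights of $\Ql^n$. Identify each $\fs\in\cI$ with $\fsl_s(\Ql)$ so that $\Pi^\circ$ acts through $\PGL_s(\cO)$. The $\Gamma^\circ$-modules $\fsl_s(\Fl)$ are irreducible, and they are pairwise non-isomorphic by the eigenvalues of $g$. By Burnside's theorem and Nakayama's lemma,
\begin{equation}\label{burnside}
\cO[\Gamma^\circ]\longrightarrow\prod_{\fs\in\cI}\End_\cO(\fsl_s(\cO))\quad\text{is surjective.}
\end{equation}

(i) Take a $\Pi$-stable $\Z_\ell$-lattice $\Lambda$ in the $\Q_\ell$-form of $\bigoplus_\cI\fs$, and let $\Lambda^*$ be its dual for the Killing form. By \eqref{burnside}, $\Lambda\otimes\cO=\bigoplus c_\fs\,\fsl_s(\cO)$ for some scalars $c_\fs$. Hence $\fL:=[\Lambda,\Lambda^*]$ satisfies $\fL\otimes\cO=\bigoplus\fsl_s(\cO)$. This gives the first assertion.

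Let $\overline\Gamma$ be the image of $\Gamma^\circ$ in $\cG(\F_\ell)$. Let $\underline S$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, where $u\in\overline\Gamma$ has order $\ell$. For large $\ell$ these consist of Lie algebra automorphisms, so $\underline S\subset\cG_{\F_\ell}$. By \cite[Theorem B]{No87}, $\overline\Gamma$ contains all elements of order $\ell$ of $\underline S(\F_\ell)$. So it suffices to show that $\underline S=\cG_{\F_\ell}$.

The space $\Lie\underline S\otimes\Fl$ is $\overline\Gamma$-stable, so it is a sum of some of the $\fsl_s(\Fl)$. Suppose one is missing. Then every $\log u$ kills it, so the image $H$ of $\overline\Gamma$ in the corresponding $\PGL_s(\Fl)$ has order prime to $\ell$. Some normal abelian subgroup $H'\subset H$ therefore contains $\bar g^J$. As $M\ge2J$, the roots take distinct values at $\bar g^J$. So $H'$ lies in the maximal torus containing $\bar g^J$, and its fixed space on $\fsl_s(\Fl)$ is a Cartan subalgebra. This space is $H$-stable, which contradicts irreducibility.

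(ii) The commutator map of $(\bG/\bN)^\circ$ factors through the commutator morphism $\cG\times\cG\to\cG^{\mathrm{sc}}$, which is defined over $\Z_\ell$. So the image of $[\Pi^\circ,\Pi^\circ]$ lies in that of $\cG^{\mathrm{sc}}(\Z_\ell)$. By (i), the commutators of elements of $\Gamma^\circ$ generate a closed subgroup of $\cG^{\mathrm{sc}}(\Z_\ell)$ that surjects onto the perfect group $\cG^{\mathrm{sc}}(\F_\ell)$. For $\ell\ge7$ such a subgroup is everything \cite[Theorem 1.3]{Va03}.

(iii) Let $R\subset\End(\Ql^n)$ be the $\cO$-span of $\Pi^\circ$. By Lagrange interpolation, $\cO[g]$ contains the projectors to the weight spaces. Hence it contains each coroot, viewed as an element of $\fg$. A coroot of $\fsl_s$ has eigenvalue $1$ on $\Ql^s$, and $R$ is stable under conjugation by $\Pi^\circ$. So \eqref{burnside} shows that $R$ contains $\bigoplus_\cI\fsl_s(\cO)$.

An irreducible $\bG^\circ$-constituent $U$ of $W$ is an irreducible module for $\bigoplus_\cI\fsl_s$ of dimension at most $n$. There are finitely many such pairs of algebra and module, all defined over $\Q$. In each case $\bigoplus\fsl_s(\Z)$ generates an order in $\End(U_\Q)$, which is a full matrix ring at all large $\ell$. So $U$ is residually irreducible for $\Pi^\circ$. Non-isomorphic $U$ have different multisets of weights, hence non-isomorphic reductions.

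It follows that $R$ acts on $W$ through a product of full matrix rings over $\cO$. Let $\Lambda\subset W$ be a $\Pi'$-stable lattice. Then $\overline\Lambda$ is semisimple for $\Pi^\circ$, and $\End_{\Pi^\circ}(\Lambda)\to\End_{\Pi^\circ}(\overline\Lambda)$ is onto. Averaging over $\Pi'/\Pi^\circ$ gives the same two statements for $\Pi'$. Since $\End_{\Pi'}(\Lambda)=\cO$, the module $\overline\Lambda$ is irreducible.
\end{proof}

\subsection{Proof of Theorem \ref{polylog}}
Here ``bounded'' and all constants refer to the data listed in the theorem. Put $F=K^{\conn}$ and $b=(n[E:\Q])^2$, and consider the rational system
$$\{\rho_\ell\}_\ell:=\Res_{E/\Q}\{\rho_\lambda\}_\lambda\oplus\Ind_F^K\Psi(F,2bk).$$
It has bounded dimension and satisfies (U1) with bounded $w$. The second summand is potentially abelian, so it does not affect $\fg$. Hence $\Gal_F$ acts on each factor by inner automorphisms. For $\ell$ as in the theorem, conditions (a) and (b) of Proposition \ref{criterion} hold with $2k$ in place of $k$. Let $F'\supset F$ be the fixed field of $\pi^\circ$ for this system. It has bounded degree and $F'/K$ is unramified outside $N$.

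\emph{Claim.} Let $L\supset F'$ be Galois over $K$, of bounded degree, and unramified over $K$ outside $N\ell$. Then every coset $c$ of $\Gal_L$ contains a Frobenius element at a generic place $v\nmid2N\ell$ with $q_v\le(\log3N\ell)^{A_1}$.

We use Faltings' argument \cite[Satz 5]{Fa83}. The set $\rho_2(c)$ is Zariski dense in one component of $\bG_2$. On that component, the generic elements are those at which a certain coefficient $f$ of $\Phi_g$ is nonzero. The nonzero function $1_c\cdot(f\circ\rho_2)$ is a linear combination of matrix coefficients of a $2$-adic representation of bounded dimension, unramified outside $2N\ell$. Let $R$ be the $\Z_2$-span of the image of that representation, and let $L'$ be the field cut out by $\Gal_K\to(R/2R)^*$. By Nakayama's lemma, any subset of $\Gal_K$ that maps onto $\Gal(L'/K)$ spans $R$. Such a subset therefore contains an element of $c$ with generic image.

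The field $L'$ has bounded degree, and $\log D_{L'}\ll\log3N\ell$. Fix $\theta'$ with $\theta<\theta'<1$. Under (Z), the explicit formula \cite[Theorem 7.1]{LO77} counts the places of norm at most $y$ in each class of $\Gal(L'/K)$ with error $O(y^{\theta'}\log3N\ell)$. Only $O(\log3N\ell)$ places divide $2N\ell$. So each class contains a place not dividing $2N\ell$ of norm at most $(\log3N\ell)^{A_1}$, and the claim follows.

For suitable $A$ and $C$, the inequality $\ell>C(\log3N)^A$ implies $\ell>(\log3N\ell)^{A_0A_1}$. The elements given by the claim are then $\ell$-generic, by Lemma \ref{frob}. Taking $L=F'$ gives condition (c) of Proposition \ref{criterion}. The claim also shows that the coset in the conclusion of that proposition cannot exist. So $\rho_\ell(\Gal_K)$ is $\cI$-big, where $\cI$ is the set of all type A factors. We conclude by Proposition \ref{big}(iii).\qed

\section{Specialization at all primes}\label{s4}
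\subsection{Systems on open subsets of affine space}
Let $U\subset\A^r_\Q$ be open and let $\{\rho_\ell\}_\ell$ be a uniform system on $U$ with $E=\Q$. No connectedness is assumed. Put $\pi:=\pi_1(U)$ and $\pi^{\geo}:=\pi_1(U_{\overline\Q})$. Call a factor of $\bG_\ell$ \emph{admissible} if it is of type A and its stabilizer in $\pi^{\geo}$ acts on it by inner automorphisms. Let $\cI_\ell$ be the set of admissible factors and $\bN_\ell$ the associated subgroup (\S\ref{conseq}). Let $\varrho_\ell:\pi\to(\bG_\ell/\bN_\ell)(\Q_\ell)$ be the map induced by $\rho_\ell$.

\begin{thm}\label{affine}
The group $\rho_\ell(\pi)$ has the property in Proposition \ref{big}(iii) for all large $\ell$. There is a constant $C$ such that, for a density one set of $t\in\Z^r$,
\begin{enumerate}[(i)]
\item $\varrho_{\ell,t}(\Gal_\Q)=\varrho_\ell(\pi)$ for every $\ell$;
\item the image of $\prod_\ell\varrho_{\ell,t}$ has index at most $C$ in that of $\prod_\ell\varrho_\ell$.
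\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{affine}}
Constants may now depend on the system, but not on $\ell$, $t$, or $B$.

\subsubsection{Preparations}\label{prep}
Define the number field $F$ by $\pi_1(U_F)=\pi^{\geo}\pi^\circ$. The stabilizer in $\pi_1(U_F)$ of an admissible factor acts on it by inner automorphisms. Put $b=n^2$. By (U2) there are $m,k$ such that, for large $\ell$ and all $t\in U(\Q)$, the specialization of $\fg$ is $(m,k)$-bounded, and it has amplitude $\le k$ when $t$ is integral at $\ell$.

Now add the constant system $\Ind_F^\Q\Psi(F,bk)$ to $\{\rho_\ell\}_\ell$. This changes neither $\fg$ nor the action on it, and the theorem for the new system implies the theorem for the old one. From here on $\rho_\ell$, $\bG_\ell$, and $\pi^\circ$ refer to the new system. Write
$$\Pi_\ell:=\rho_\ell(\pi),\qquad\Pi_\ell^{\geo}:=\rho_\ell(\pi^{\geo}),\qquad\Gamma_{\ell,t}:=\rho_{\ell,t}(\Gal_\Q),$$
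so that $\Pi_\ell=\Gamma_{\ell,t}\Pi_\ell^{\geo}$.

Shrinking $U$ changes none of these groups. So we may assume that the model is $\cU=\{\Delta\ne0\}\subset\A^r_{\Z[1/N]}$, with $\Delta\in\Z[t_1,\dots,t_r]$ primitive, squarefree and nonconstant. We take $N$ even, divisible by the primes that are at most $\deg\Delta$ or ramify in $F$, and such that Lemma \ref{cheb} applies. We say that $t\in\Z^r$ is \emph{generic at $p$} if its reduction is a generic point of $\cU(\F_p)$, and we write ``big'' for ``$\cI_\ell$-big''.

Put $e:=(b!\,[F:\Q])!$. Apply Proposition \ref{criterion} to $\rho_{\ell,t}|_{\Gal_F}$, take the Galois closure over $\Q$, and use Lemma \ref{frob}(iii). For large $\ell$ we obtain the following.
\begin{enumerate}
\item[$(*)$] Suppose $\Gamma_{\ell,t}^\circ$ contains an $\ell$-generic element but $\Gamma_{\ell,t}$ is not big. Then there are a Galois extension $L/\Q$ of degree at most $e$, unramified outside $N\Delta(t)$, and a conjugacy class of $\Gal(L/\Q)$ which contains $\Frob_p$ for no prime $p<\ell^{1/A_0}$ at which $t$ is generic.
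\end{enumerate}

By (A1), choose $t_0$ with $\Gamma_{2,t_0}=\Pi_2$. By Lemma \ref{frob}(i), every nonempty open subset of $\Gal_\Q$ contains a Frobenius element at a prime at which $t_0$ is generic. Only finitely many fields can occur in $(*)$ for $t=t_0$. Hence $\Gamma_{\ell,t_0}$ is big for all large $\ell$, and Proposition \ref{big} applies to $\Pi_\ell$. This proves the first assertion of the theorem.

Fix $\varepsilon>0$. We shall show that (i) and (ii) hold for all but a proportion $2\varepsilon+o(1)$ of the $t\in\Z^r\cap[-B,B]^r$ as $B\to\infty$, with $C$ independent of $\varepsilon$. We discard the $t$ with $\Delta(t)=0$.

\subsubsection{Generic reductions}\label{reductions}
Let $\eta_p$ be the proportion of points of $\F_p^r$ that are generic points of $\cU$. Let $\eta_p^\circ$ be the proportion that are generic and have Frobenius in $\pi^\circ$. By Lemma \ref{frob}(i), there are finite quotients of $\Pi_2$ in which the image of the non-generic set has arbitrarily small density. Apply Lemma \ref{cheb} to these quotients and average over $p$ by Chebotarev's theorem. We find that, as $y\to\infty$,
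\begin{equation}\label{mean}
\frac{\log y}{y}\sum_{p\le y}\eta_p\longrightarrow1,\qquad
\frac{\log y}{y}\sum_{p\le y}\eta_p^\circ\longrightarrow\frac1{[\pi:\pi^\circ]}.
\end{equation}
Choose finitely many primes with $\prod(1-\eta_p^\circ)<\varepsilon$. By the Chinese remainder theorem and Lemma \ref{frob}(iii), there is $\ell_0$ with the following property. Outside a proportion $\varepsilon+o(1)$ of the $t$, the group $\Gamma_{\ell,t}^\circ$ contains an $\ell$-generic element for every $\ell>\ell_0$. We keep only these $t$, and we enlarge $\ell_0$ so that all $\ell>\ell_0$ count as large.

\subsubsection{The primes $\ell_0<\ell\le B^c$}\label{medium}
Let $\fL$ and $\cG$ be as in Proposition \ref{big} for $\Pi_\ell$, and write $\fL=\bigoplus\fL_j$ according to the $\Q_\ell$-simple ideals. Then $\cG(\F_\ell)^+=\prod S_j$ is normal of bounded index in $\Aut(\fL/\ell\fL)$, and it lies in the image of $\Pi_\ell$. Each $S_j$ is a nonabelian simple group generated by elements of order $\ell$. It is irreducible on each simple ideal of $\fL_j\otimes\Fl$.

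The image of the normal subgroup $\Pi^{\geo}_\ell$ meets $\prod S_j$ in the product of some of the $S_j$. Let $\fL'$ be the sum of the corresponding $\fL_j$, and $\fL''$ the sum of the others. Let $Q$ be the image of $\Pi_\ell$ in $\Aut(\fL'/\ell\fL')$. Then $|Q|\le\ell^{b^2}$ and $[Q:Q^{\geo}]$ is bounded. The image of $\Pi_\ell^{\geo}$ in $\Aut(\fL''/\ell\fL'')$ has bounded order.

Suppose $\Gamma_{\ell,t}$ maps onto $Q$. Then, on each of $\fL'/\ell\fL'$ and $\fL''/\ell\fL''$, the image of $\Gamma^\circ_{\ell,t}$ has bounded index in that of $\Pi_\ell$. So it contains the relevant $S_j$, and $\Gamma_{\ell,t}$ is big.

Suppose instead that the image $H$ of $\Gamma_{\ell,t}$ in $Q$ is proper. Since $HQ^{\geo}=Q$, the $Q$-conjugates of the proper subgroup $H\cap Q^{\geo}$ of $Q^{\geo}$ are $Q^{\geo}$-conjugates. So they do not cover $Q^{\geo}$, and $H$ misses a conjugacy class $\mathcal C$ of $Q$ contained in $Q^{\geo}$. The field cut out by $Q/Q^{\geo}$ has bounded degree and discriminant $\ell^{O(1)}$. If $c>0$ is small enough and $B$ is large, (A3) gives at least $B^{1/3}$ primes $p\in[B^{1/4},B^{1/2}]$ that split in this field. For each of them, Lemma \ref{cheb} shows that a proportion at least $1/(2|Q|)$ of $\F_p^r$ has Frobenius in $\mathcal C$. By (A2), the proportion of $t$ missing $\mathcal C$ is $\ll|Q|B^{-1/3}$. Summing over $\mathcal C$ and $\ell$ gives $O(B^{c(2b^2+1)-1/3})$.

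We fix $c$ so small that this is $o(1)$. Outside a proportion $o(1)$ of the $t$, the group $\Gamma_{\ell,t}$ is then big for all $\ell_0<\ell\le B^c$.

\subsubsection{The primes $\ell>B^c$}\label{large}
Put $d=\deg\Delta$. We first show that, for squarefree $q$ prime to $N$,
\begin{equation}\label{divides}
\#\{t\in\Z^r\cap[-B,B]^r:\ q\mid\Delta(t)\ne0\}\ll B^rq^{-1/(4d)}.
\end{equation}
We may assume $q\ll B^d$, so that $u:=q^{1/(2d)}$ satisfies $u^2\ll B$. If $q$ has a prime factor $p>u$, the Schwartz--Zippel lemma bounds the proportion by $O(1/\min\{p,B\})=O(1/u)$. Otherwise $q$ has a divisor $q'\in[u,u^2]$. The proportion is then $\ll\prod_{p\mid q'}(d/p)\ll u^{-1/2}$. This proves \eqref{divides}.

Let $\mathcal B$ be given by (A4) with $\eta=1/(8de)$. By \eqref{divides}, a given $L\in\mathcal B$ is unramified outside $N\Delta(t)$ for a proportion $\ll D_L^{-2\eta}$ of the $t$. The series $\sum_{L\in\mathcal B}D_L^{-2\eta}$ converges. So there is a finite set $\mathcal B_0\subset\mathcal B$, independent of $B$, such that outside a proportion $\varepsilon$ of the $t$, no field of $\mathcal B\setminus\mathcal B_0$ is unramified outside $N\Delta(t)$.

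Put $y=B^{c/A_0}$. By \eqref{mean} and Markov's inequality, outside a proportion $o(1)$ of the $t$ there are at most $y/(2e\log y)$ primes $p\le y$ at which $t$ is not generic.

Take $t$ outside both of these exceptional sets. Let $L/\Q$ be Galois of degree at most $e$ and unramified outside $N\Delta(t)$, so that $\log D_L\ll\log B$. A nontrivial irreducible character $\chi$ of $\Gal(L/\Q)$ is a faithful character for a Galois subfield, which is either in $\mathcal B_0$ or not in $\mathcal B$. We use Chebotarev's theorem in the first case and (A4) in the second. In both,
$$\sum_{p\le y}\chi(\Frob_p)=o(y/\log y)$$
uniformly in $t$ and $L$. So every conjugacy class contains $\Frob_p$ for at least $(1-o(1))y/(e\log y)$ primes $p\le y$, and $t$ is generic at one of them. By $(*)$, the group $\Gamma_{\ell,t}$ is big for every $\ell>B^c$.

\subsubsection{The abelian part}\label{abelian}
For a smooth geometrically connected variety over a number field, the geometric fundamental group has finite image in the abelianized fundamental group \cite[Theorem 1]{KL81}. Apply this to the cover defined by $\pi^\circ$. We get a finite quotient $Q_0$ of $\pi$ such that
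\begin{equation}\label{KL}
\ker(\pi^{\geo}\to Q_0)\subset[\pi^\circ,\pi^\circ].
\end{equation}
Let $N'$ be a multiple of $N|Q_0|$ such that $Q_0$ is a quotient of $\pi_1(\cU[1/N'])$. We claim that, for a density one set of $t$,
\begin{equation}\label{ab}
\Pi_\ell=\Gamma_{\ell,t}\,[\Pi_\ell^\circ,\Pi_\ell^\circ]\qquad\text{for all }\ell .
\end{equation}

Let $\Delta_j$ be the irreducible factors of $\Delta$. By purity of the branch locus and simple connectedness of $\A^r_{\overline\Q}$, the group $Q_0^{\geo}$ is generated by the $Q_0$-conjugates of the inertia groups $I_j$ along the $\Delta_j=0$. Suppose $p\nmid N'$, the reduction of $t$ is a smooth point of $\Delta=0$ lying on $\Delta_j=0$, and $p^2\nmid\Delta(t)$. By Abhyankar's lemma \cite[XIII]{SGA1}, $sp_t$ then maps the inertia group at $p$ onto a conjugate of $I_j$. By the Lang--Weil estimates, for $p$ in a set of positive density this condition holds on a proportion $\gg1/p$ of the classes modulo $p^2$. The sum of these proportions diverges. So for a density one set of $t$ there are at least two such primes for each $j$, and by (A1) we may also assume that $sp_t$ maps onto $Q_0$.

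Given $\ell$, let $I\subset\Gal_\Q$ be the closed normal subgroup generated by the inertia groups at the primes $p\nmid N'\ell$. For these $t$, it maps onto $Q_0^{\geo}$. Let $\widetilde\Pi\supset\widetilde\Pi^{\geo}$ be the images of $\pi\supset\pi^{\geo}$ in $\Pi_\ell\times Q_0$. The map $\Gal_\Q\to\widetilde\Pi/\widetilde\Pi^{\geo}$ does not depend on the point of specialization. It is unramified at each $p\nmid N'\ell$, as one sees by choosing a point that is integral at $p$. So $sp_t(I)$ lands in $\widetilde\Pi^{\geo}$. With \eqref{KL} this gives $\Pi_\ell^{\geo}\subset\Gamma_{\ell,t}[\Pi^\circ_\ell,\Pi^\circ_\ell]$, and \eqref{ab} follows.

\subsubsection{End of the proof}
By (A1), we may assume that $\prod_{\ell\le\ell_0}\rho_\ell$ and its specialization at $t$ have the same image. For $\ell>\ell_0$, the group $\Gamma_{\ell,t}$ is big by \S\S\ref{medium}--\ref{large}. Assertion (i) now follows from Proposition \ref{big}(ii) and \eqref{ab}.

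For (ii), let $D_0$ be the image of $[\pi^\circ,\pi^\circ]$ under $\prod_{\ell\le\ell_0}\varrho_\ell$, and let $D_\ell$ be its image under $\varrho_\ell$ for $\ell>\ell_0$. The commutator subgroup of $sp_t(\Gal_\Q)\cap\pi^\circ$ surjects onto $D_0$ and onto each $D_\ell$. The group $D_\ell$ is a quotient of the perfect group $\cG^{\mathrm{sc}}(\Z_\ell)$, so its finite simple quotients are of Lie type in characteristic $\ell$. For $\ell$ large in terms of the dimension of the system, such a group is not a subquotient of $\Pi_{\ell'}$ for any $\ell'\ne\ell$ \cite[Th\'eor\`emes 4, 5]{Se13}. So no two of the groups $D_0$, $D_\ell$ share a finite simple quotient. By Goursat's lemma, the commutator subgroup above surjects onto $D_0\times\prod_{\ell>\ell_0}D_\ell$. Thus the adelic image of $\Gal_\Q$ contains that of $[\pi^\circ,\pi^\circ]$. By \eqref{KL}, its index is at most $C:=|Q_0|$.\qed

\subsection{Proof of Theorem \ref{main}}
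\subsubsection{Passage to affine space}
We construct an open $U$ in an affine space over $\Q$, a finite \'etale map $X'\to U_K$ with $X'_{\overline K}$ connected, and a dominant map $X'\to X$ that is surjective on fundamental groups.

Suppose first that $X$ is open in $\A^r_K$. A $\Z$-basis of $\cO_K$ gives a linear surjection $\A_K^{r[K:\Q]}\to\A^r_K$ that identifies $\Z^{r[K:\Q]}$ with $\cO_K^r$. Take $U$ such that $X':=U_K$ maps into $X$. If $X=\Spec K$, simply take $U=\A^1_\Q$ and $X'=U_K$.

In general, let $r=\dim X\ge1$, and shrink $X$ so that it embeds in some $\A^s_K$. Let $P$ be the space of linear maps $\A^s\to\A^r$. The map
$$X\times P\longrightarrow P\times\A^r,\qquad(x,\phi)\mapsto(\phi,\phi(x))$$
is generically \'etale. It restricts to a finite \'etale map $X'\to U_K$ for a suitable $U$. The complement $Z$ of the diagonal in $X'\times_{U_K}X'$ is open in the vector bundle $\{(x_1,x_2,\phi):\phi(x_1-x_2)=0\}$ over the complement of the diagonal in $X\times X$. Hence, if $Z$ is nonempty, $Z_{\overline K}$ is connected and
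\begin{equation}\label{pair}
\pi_1(Z_{\overline K})\longrightarrow\pi_1(X_{\overline K})\times\pi_1(X_{\overline K})\quad\text{is surjective.}
\end{equation}

In all cases put $\pi':=\pi_1(X')\subset\pi=\pi_1(U)$. By \S\ref{uniform}, Theorem \ref{affine} applies to
$$\{\rho_\ell\}_\ell:=\Ind_{\pi'}^{\pi}\big(\Res_{E/\Q}\{\rho_\lambda\}_\lambda\oplus\mathbf 1\big).$$
The summand $\mathbf 1$ ensures that $\pi^\circ\subset\pi'$.

\subsubsection{Admissibility}
Let $(\sigma,W)$ be a type A subrepresentation of $\rho_\lambda\otimes\Ql$. It is a $\bG_\ell^\circ$-stable subrepresentation of $\rho_\ell|_{\pi'}\otimes\Ql$. We show that $\bN_\ell$ acts trivially on $W$.

Let $\fs$ be a factor acting nontrivially on $W$. It maps isomorphically onto a simple ideal of $\Lie\bG_W$, so it is of type A. The group $H:=\pi'\cap\pi^{\geo}$ maps into $\bG_W^\circ$ by hypothesis. So $H$ stabilizes $\fs$ and acts on it by inner automorphisms, through $\pi_1(X_{\overline K})$.

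It remains to consider $\gamma\in\pi^{\geo}\setminus H$ stabilizing $\fs$. Then $\pi_1(Z_{\overline K})=H\cap\gamma^{-1}H\gamma$, and \eqref{pair} is induced by $h\mapsto(h,\gamma h\gamma^{-1})$. If $h$ acts trivially on $\fs$, so does $\gamma h\gamma^{-1}$. By \eqref{pair}, all of $H$ therefore acts trivially on $\fs$. Since $[\gamma,\pi^\circ]\subset H$, the action of $\gamma$ on $\fs$ commutes with that of $\pi^\circ$. The latter is Zariski dense in the inner automorphisms, so $\gamma$ acts trivially. Hence $\fs$ is admissible.

\subsubsection{Conclusion}
Let $t$ be in the density one set of Theorem \ref{affine}. Then $sp_t(\Gal_\Q)$ meets every coset of $\pi^\circ$, so the fiber of $X'\to U$ over $t$ is a single closed point $x'$. Its Galois group is $sp_t(\Gal_\Q)\cap\pi'$. Let $\mathscr X$ be the set of images $x\in X$ of these points. It is Zariski dense and of bounded degree, and it has density one in $\cO_K^r$ when $X$ is open in $\A^r_K$.

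We have $\ker\varrho_\ell\subset\pi^\circ\subset\pi'$, and every type A subrepresentation $\sigma$ factors through $\varrho_\ell(\pi')$. So assertions (i) and (iii) of Theorem \ref{main} hold at $x'$, by Theorem \ref{affine}(i) and (ii). They hold at $x$ as well, because $\Gal_{K(x')}\subset\Gal_{K(x)}$. Finally, apply the first assertion of Theorem \ref{affine} with $\Pi'=\rho_\ell(\pi')$. For large $\ell$, every irreducible type A subrepresentation $\sigma$ is then residually irreducible for $\pi_1(X)$. Together with (i), this gives (ii).\qed

\end{document}
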